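\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[capitalize,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\crefname{claim}{Claim}{Claims}
\crefname{observation}{Observation}{Observations}
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\zo}{\chi_{\mathrm{zo}}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Zero-or-odd colorings and the limits of Gallai's partition theorem}
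\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A coloring of a graph is \emph{zero-or-odd} if the number of neighbors that share the color of a vertex is always zero or odd. We prove that such a coloring of an $n$-vertex graph may require $(1-o(1))\log_2 n$ colors, that $(2+o(1))\log_2 n$ colors always suffice, and that deciding whether $q$ colors suffice is NP-complete for every $q\geq 3$. This refutes the suggestion of Belmonte, Bravo, K\"ohler, and M\"uller [ArXiv~2607.16879] that three colors are always enough, and settles the only case left open in their classification of colorings with parity constraints. We then treat all moduli: a congruence condition on the degrees within color classes can be met in every graph with a bounded number of colors if and only if it allows all even degrees, which is the case covered by Gallai's theorem.
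\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a coloring $\phi$ of the vertices of a graph, not necessarily proper. The \emph{inner degree} of a vertex~$v$ is the number of its neighbors that have color $\phi(v)$. A classical theorem of Gallai (see~\cite[Problem~5.17]{Lovasz}) says that every graph has a coloring with two colors in which all inner degrees are even. The situation is different for \emph{odd colorings}, in which all inner degrees are required to be odd. Scott~\cite{Scott} proved that an odd coloring exists exactly when every component has even order, and that the number of colors needed is unbounded. For large even $n$, the worst case over $n$-vertex graphs is now known exactly and is about $\sqrt{2n}$~\cite{Exact}.

Scott's examples are subdivided cliques. They are bipartite, so they stop being obstructions once inner degree zero is permitted. Call a coloring \emph{zero-or-odd} if every inner degree is zero or odd, and let $\zo(G)$ be the least number of colors in such a coloring of $G$. This notion was recently studied by Belmonte, Bravo, K\"ohler, and M\"uller~\cite{BBKM} under the name of $\vee\star$-coloring. They determined the complexity of a large family of coloring problems with parity constraints, with one exception: zero-or-odd coloring is NP-complete for two colors, but the case of $q\geq 3$ colors remained open. They found no graph that needs more than three colors, and suggested that three colors might always suffice. An upper bound of $O(\log n)$ follows by repeatedly applying the theorem of Ferber and Krivelevich~\cite{FK} that every graph without isolated vertices has an induced subgraph of linear size with all degrees odd; see also Zeng~\cite{Zeng}.

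\medskip

We show that no constant number of colors suffices, and we determine the worst case up to a factor of $2+o(1)$. Throughout, $\log$ is the binary logarithm.

\begin{restatable}{theorem}{bounds}\label{thm:bounds}
Let $z(n)$ be the maximum of $\zo(G)$ over all $n$-vertex graphs $G$. Then
\[\log n-2\log\log n-O(1)\ \leq\ z(n)\ \leq\ 2\log n+O\big(\sqrt{\log n\,\log\log n}\big).\]
\end{restatable}

We also complete the complexity classification of~\cite{BBKM}.

\begin{restatable}{theorem}{hardness}\label{thm:hardness}
For every fixed $q\geq 3$, it is NP-complete to decide whether a given graph has a zero-or-odd coloring with $q$ colors, even if the input is a line graph.
\end{restatable}

Along the way we obtain an explicit graph on $36$ vertices that needs four colors, namely the line graph of $K_9$. We also see that odd colorings of line graphs need unboundedly many colors, contrary to the expectation of Belmonte, Harutyunyan, K\"ohler, and Melissinos~\cite{BHKM}.

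It is natural to ask whether some other congruence condition admits an analogue of Gallai's theorem. Caro, Krasikov, and Roditty~\cite{CKR} asked this for the condition that all inner degrees are divisible by a fixed $m\geq 3$, and positive results are known for random graphs~\cite{FHK,BPST}. Our last theorem shows that with a bounded number of colors one cannot even avoid a single even residue.

\begin{restatable}{theorem}{residues}\label{thm:residues}
For every integer $m\geq 2$ there is a constant $C$ such that the following holds. For every even integer $r$ and all positive integers $q,t$, there is a graph on at most $C^qt^4$ vertices in which every coloring with $q$ colors has a vertex whose inner degree is at least $t$ and congruent to $r$ modulo $m$.
\end{restatable}

For a set $D\subseteq \N$ containing $0$, let $\chi_D(G)$ be the least number of colors in a coloring of $G$ with all inner degrees in $D$. We obtain the following classification.

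\begin{corollary}\label{cor:classification}
Let $P\subseteq\N$ be a union of residue classes modulo some $m\geq 2$, and let $D$ be the union of $P$ and a finite set containing $0$. If $P$ contains all even numbers, then $\chi_D(G)\leq 2$ for every graph $G$. Otherwise, there are $n$-vertex graphs with $\chi_D(G)=\Omega(\log n)$.
\end{corollary}

Indeed, the first case is Gallai's theorem. In the second case, apply \cref{thm:residues} to an even $r\notin P$ and an integer $t$ exceeding all elements of the finite set, take $q$ as large as $n$ permits, and add isolated vertices. The case where $P$ consists of the multiples of $m\geq 3$ gives a negative answer to the question from~\cite{CKR}. If $P$ contains all odd numbers, then the bound $\Omega(\log n)$ is tight by \cref{thm:bounds}.

All our lower bounds use graphs in which the inner degrees, taken modulo $m$, are controlled by a small amount of data about the coloring. Whatever this data is, it forces the forbidden residue on some set of vertices, and we make this set too dense for all its inner degrees to be small. In \cref{sec:line} we present the argument for line graphs and prove \cref{thm:hardness}. \cref{thm:bounds} is proved in \cref{sec:bounds}; its upper bound combines an argument of Zeng~\cite{Zeng} with the removal of vertices of small degree. \cref{thm:residues} is proved in \cref{sec:residues}.

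\section{Preliminaries}\label{sec:prelims}

We write $\N=\{0,1,2,\ldots\}$ and $[q]\coloneqq\{1,\ldots,q\}$. The \emph{support} of a vector in $\F_2^q$ is the set of its nonzero coordinates, and its \emph{weight} is the size of the support. The vector with support $I$ is denoted $\one_I$.

\paragraph*{Graphs.} Graphs are finite and simple, and a coloring with $q$ colors need not use all of them. The closed neighborhood of a vertex $v$ in a graph $H$ is denoted $N_H[v]$. The \emph{line graph} $L(F)$ has the edges of $F$ as vertices, two being adjacent when they share an endpoint. We will use Gallai's theorem in the following form.

\begin{theorem}[{Gallai, see \cite[Problem~5.17]{Lovasz}}]\label{thm:gallai}
The vertex set of every graph can be partitioned into two sets, possibly empty, each inducing a subgraph with all degrees even.
\end{theorem}

\paragraph*{Domination.} A set of vertices $A$ is \emph{dominating} if every vertex outside $A$ has a neighbor in $A$. The least size of a dominating set in $G$ is denoted $\gamma(G)$. We need two standard facts.

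\begin{theorem}[{\cite[Theorem~1.2.2]{AS}}]\label{thm:domination}
If $G$ has $n$ vertices and minimum degree at least $d\geq 2$, then $\gamma(G)\leq n\cdot\frac{1+\ln(d+1)}{d+1}$.
\end{theorem}

\begin{theorem}[Bollob\'as and Cockayne~\cite{BC}]\label{thm:private}
Every graph $G$ without isolated vertices has a dominating set $A$ of size $\gamma(G)$ such that for every $u\in A$ there is a vertex $p(u)\notin A$ whose only neighbor in $A$ is $u$.
\end{theorem}

\paragraph*{Concentration.} We use the following form of the Chernoff bound; see~\cite[Appendix~A]{AS}. If $Y$ is a sum of independent $\{0,1\}$-valued random variables and $\mathbb{E}Y\geq\mu$, then
\begin{equation}\label{eq:chernoff}
\Pr(Y\leq \mu/2)\leq e^{-\mu/8}.
\end{equation}

\section{Line graphs}\label{sec:line}

Fix a graph $F$ and a coloring of $L(F)$ with palette $[q]$, that is, a coloring of the edges of $F$. For $x\in V(F)$, let $d_c(x)$ be the number of edges of color $c$ at $x$. The \emph{type} of $x$ is the vector
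\[\tau(x)\coloneqq (d_c(x)\bmod 2)_{c\in[q]}\in\F_2^q.\]
Its weight has the same parity as the degree of $x$. An edge $xy$ of color $c$ has inner degree $d_c(x)+d_c(y)-2$ in $L(F)$, which yields the following.

\begin{observation}\label{obs:types}
An edge $xy$ of color $c$ has odd inner degree if and only if $\tau(x)_c\neq\tau(y)_c$. In particular, if the coloring is zero-or-odd and $\tau(x)=\tau(y)$, then $d_c(x)=d_c(y)=1$.
\end{observation}

The first part was noted in~\cite{BHKM}. We combine it with the pigeonhole principle, as in the classical lower bound on the number of bipartite graphs needed to cover the edges of a graph~\cite{HHM}.

\begin{lemma}\label{lem:cliques}
If $\zo(L(K_N))\leq q$, then $N\leq (q+1)2^{q-1}$. Moreover, $\zo(L(K_9))\geq 4$.
\end{lemma}
\begin{proof}
Consider a zero-or-odd coloring of $L(K_N)$ with $q$ colors. The weight of every type has the parity of $N-1$, so there are at most $2^{q-1}$ types. By \cref{obs:types}, the edges joining a vertex to the other vertices of its type have pairwise different colors. So each type is shared by at most $q+1$ vertices, which proves the first assertion.

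Suppose now that $N=9$ and $q=3$. All types have even weight, so some three vertices have the same type $\tau$. By \cref{obs:types}, the three edges between them have three different colors, and $\tau_c=1$ for each of these colors $c$. Hence $\tau=(1,1,1)$, which has odd weight; a contradiction.
\end{proof}

If $4$ divides $N$, then $L(K_N)$ is connected and has even order, so it has an odd coloring~\cite{Scott}. By \cref{lem:cliques}, every such coloring uses $\Omega(\log N)$ colors.

For the hardness result, we make the types behave like the colors of a proper coloring.

\hardness*
\begin{proof}
Membership in NP is clear. Let $K\coloneqq 2^{q-1}$. As $K\geq 4$, it is NP-hard to decide whether a given graph $G$ has a proper coloring with $K$ colors~\cite{GJ}. For every vertex of $G$, add $K-1$ new vertices that form a clique together with it. This does not change the answer, so we may assume that every vertex of $G$ belongs to a clique of size $K$.

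Let $b\coloneqq K(q+1)$ and note that $b$ is even. Construct a graph $F$ by replacing every vertex of $G$ with $b$ pairwise non-adjacent \emph{copies}, and every edge $uv$ of $G$ with all $b^2$ edges between the copies of $u$ and the copies of $v$. We call these edges the \emph{bundle} of $uv$. All degrees in $F$ are even. Hence, in every coloring of $L(F)$ with $q$ colors, all types belong to the set $W\subseteq\F_2^q$ of vectors of even weight. Note that $|W|=K$. The graph $L(F)$ can be constructed in polynomial time, so the next two claims finish the proof.

\begin{claim}
If $\zo(L(F))\leq q$, then $G$ has a proper coloring with $K$ colors.
\end{claim}
\begin{claimproof}
Fix a zero-or-odd coloring with $q$ colors. For each $u\in V(G)$, choose a type $\psi(u)\in W$ shared by at least $b/K=q+1$ copies of $u$. Suppose that $\psi(u)=\psi(v)$ for an edge $uv$ of $G$. Then some copy of $u$ has at least $q+1$ neighbors of its own type. By \cref{obs:types}, the edges to these neighbors have pairwise different colors, which is impossible. So $\psi$ is a proper coloring of $G$.
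\end{claimproof}

\begin{claim}
If $G$ has a proper coloring with $K$ colors, then $L(F)$ has an odd coloring with $q$ colors.
\end{claim}
\begin{claimproof}
Let $\psi\colon V(G)\to W$ be a proper coloring. For each edge $uv$ of $G$, the vector $\psi(u)+\psi(v)$ is nonzero and has even weight, so we can fix a two-element subset $I_{uv}$ of its support. We will color the bundle of $uv$ using only the colors from $I_{uv}$, in such a way that every copy of every vertex $u$ has type $\psi(u)$. By \cref{obs:types}, all inner degrees will then be odd.

Start by giving all edges in the bundle of $uv$ the same color from $I_{uv}$, for every edge $uv$. As $b$ is even, all types are zero. For an ordered pair $(u,v)$ of adjacent vertices, a \emph{switch} at $(u,v)$ picks one copy $y$ of $v$ and exchanges the two colors of $I_{uv}$ on the $b$ edges between $y$ and the copies of $u$. This adds $\one_{I_{uv}}$ to the type of every copy of $u$. It adds $b\cdot\one_{I_{uv}}=0$ to the type of $y$, and affects no other vertex.

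Now, for every $u\in V(G)$, partition the support of $\psi(u)$ into pairs. Consider such a pair $I$. Since $u$ belongs to a clique of size $K$, on which $\psi$ takes all values from $W$, it has a neighbor $v$ with $\psi(v)=\psi(u)+\one_I$. Necessarily $I_{uv}=I$, and we perform a switch at $(u,v)$. After all these switches, every copy of every vertex $u$ has type $\psi(u)$.
\end{claimproof}

Thus $\zo(L(F))\leq q$ if and only if $G$ has a proper coloring with $K$ colors.
\end{proof}

\section{Bounds on the number of colors}\label{sec:bounds}

In this section we prove \cref{thm:bounds}.

\paragraph*{Lower bound.} \cref{lem:cliques} only gives $z(n)\geq(\frac12-o(1))\log n$, because $L(K_N)$ has about $N^2/2$ vertices. To do better, we use random vectors in a symplectic space. Bounding independent sets in such graphs through isotropic subspaces is a known technique in Ramsey theory; see for instance Conlon and Ferber~\cite{CF}.

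\begin{lemma}\label{lem:lower}
Let $n$ be sufficiently large, let $h\coloneqq 2\lceil\log n\rceil$, and let $q$ be a positive integer with $16hq2^q\leq n$. Then there is an $n$-vertex graph $G$ with $\zo(G)>q$.
\end{lemma}
\begin{proof}
Equip $V\coloneqq\F_2^{2h}$ with the nondegenerate bilinear form
\[\langle x,y\rangle\coloneqq\sum_{i=1}^h (x_iy_{h+i}+x_{h+i}y_i).\]
It is symmetric and satisfies $\langle x,x\rangle=0$ for all $x$. Choose $v_1,\ldots,v_n\in V$ independently and uniformly at random. Let $G$ be the graph on $[n]$ in which $i$ and $j$ are adjacent if and only if $\langle v_i,v_j\rangle=1$.

\begin{claim}\label{cl:many}
With probability $1-o(1)$, for all $s_1,\ldots,s_q\in V$ there are more than $8hq$ indices $i$ such that $\langle v_i,s_c\rangle=0$ for every $c\in[q]$.
\end{claim}
\begin{claimproof}
For fixed $s_1,\ldots,s_q$, the expected number of such indices is at least $n2^{-q}\geq 16hq$. By~\eqref{eq:chernoff}, there are at most $8hq$ of them with probability at most $e^{-2hq}$. There are $2^{2hq}$ choices of $s_1,\ldots,s_q$, and $(2/e)^{2hq}=o(1)$.
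\end{claimproof}

\begin{claim}\label{cl:independent}
With probability $1-o(1)$, the graph $G$ has no independent set of size $5h$.
\end{claim}
\begin{claimproof}
The vectors of an independent set span a subspace contained in its own orthogonal complement, hence of dimension at most $h$. Every subspace of dimension at most $h$ is spanned by a sequence of $h$ vectors, so there are at most $2^{2h^2}$ such subspaces. Since $n\leq 2^{h/2}$, a fixed one contains $v_i$ for at least $5h$ indices $i$ with probability at most $(n2^{-h})^{5h}\leq 2^{-5h^2/2}$. The union bound gives a failure probability of at most $2^{-h^2/2}$.
\end{claimproof}

Fix an outcome for which both claims hold, and suppose that $\phi\colon[n]\to[q]$ is a zero-or-odd coloring of $G$. For $c\in[q]$, let $s_c$ be the sum of the vectors $v_j$ over all $j$ with $\phi(j)=c$. As $\langle v_i,v_i\rangle=0$, the inner degree of a vertex $i$ is congruent to $\langle v_i,s_{\phi(i)}\rangle$ modulo $2$. By \cref{cl:many}, more than $8hq$ vertices have even inner degree, and therefore inner degree zero. More than $8h$ of them have the same color. These form an independent set, contradicting \cref{cl:independent}.
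\end{proof}

\paragraph*{Upper bound.} The next lemma is due to Zeng~\cite{Zeng}, in whose paper it is a step towards finding a single large induced subgraph with all degrees odd. We reproduce the argument for completeness.

\begin{lemma}[Zeng~\cite{Zeng}]\label{lem:zeng}
Let $G$ be an $n$-vertex graph without isolated vertices. Then there is a set $S$ of at least $(n-\gamma(G))/2$ vertices such that $G[S]$ has an odd coloring with two colors.
\end{lemma}
\begin{proof}
Let $A$ and $p(\cdot)$ be as in \cref{thm:private}. For $Z\subseteq A$, let $R$ be the set of vertices outside $A$ that have an odd number of neighbors in $Z$. If $Z$ is chosen uniformly at random, then each vertex outside $A$ belongs to $R$ with probability $1/2$. So we can fix $Z$ with $|R|\geq(n-\gamma(G))/2$.

For each $u\in Z$, the vertex $p(u)$ belongs to $R$ and has no neighbor in $Z$ other than $u$. Let $R'$ be obtained from $R$ by removing $p(u)$ for every $u\in Z$ that has an even number of neighbors in $R$. Put $S\coloneqq R'\cup Z$. Then $|S|\geq|R|$, every vertex of $R'$ has an odd number of neighbors in $Z$, and every vertex of $Z$ has an odd number of neighbors in $R'$.

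Let $U_1,U_2$ be the partition of $S$ obtained by applying \cref{thm:gallai} to $G[S]$. Color $S$ with the two classes
\[(U_1\cap R')\cup(U_2\cap Z)\qquad\text{and}\qquad(U_2\cap R')\cup(U_1\cap Z).\]
Consider $v\in S$. Let $X\in\{U_1,U_2\}$ be the set that contains $v$, and let $Y\in\{R',Z\}$ be the set that does not. The color class of $v$ is the symmetric difference of $X$ and $Y$. Since $v$ has an even number of neighbors in $X$ and an odd number in $Y$, its inner degree is odd.
\end{proof}

\cref{lem:zeng} covers almost half of the vertices when the minimum degree is large. To maintain this condition we set aside vertices of small degree. The point is that all the vertices set aside, over all rounds, can share one small palette.

\begin{lemma}\label{lem:upper}
Let $d\geq 2$ be an integer and let $\varepsilon\coloneqq\frac{1+\ln(d+1)}{d+1}$. Then every $n$-vertex graph $G$ satisfies
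\[\zo(G)\leq d+2+\frac{2\log n}{1-\log(1+\varepsilon)}.\]
\end{lemma}
\begin{proof}
Note that $\varepsilon<1$. Start with $B\coloneqq\varnothing$ and repeat the following until no vertices remain.
\begin{itemize}
\item If the current graph has a vertex of degree less than $d$, delete it and add it to $B$.
\item Otherwise, apply \cref{lem:zeng} to the current graph, give the resulting set $S$ an odd coloring with two new colors, and delete $S$.
\end{itemize}
By \cref{thm:domination}, a step of the second kind multiplies the number of remaining vertices by at most $(1+\varepsilon)/2$. So there are at most $1+\log n/(1-\log(1+\varepsilon))$ such steps, each using two colors.

Every vertex of $B$ has fewer than $d$ neighbors that were added to $B$ after it. Hence, by coloring greedily in the reverse order, we obtain a proper coloring of $G[B]$ with $d$ new colors. Now the vertices of $B$ have inner degree zero and all other vertices have odd inner degree.
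\end{proof}

It remains to choose the parameters.

\bounds*
\begin{proof}
For the lower bound, apply \cref{lem:lower} with the largest admissible $q$. Then $q\leq\log n$ and $16h(q+1)2^{q+1}>n$, so $q\geq\log n-2\log\log n-O(1)$. For the upper bound, apply \cref{lem:upper} with $d\coloneqq\lceil\sqrt{\log n\,\log\log n}\rceil$. Then $\varepsilon=O(\sqrt{\log\log n/\log n})$, and the number of colors is $2\log n+O(d+\varepsilon\log n)$, as required.
\end{proof}

\section{Arbitrary moduli}\label{sec:residues}

We now prove \cref{thm:residues}. In place of the edges of a complete graph we use $k$-tuples, and whether two intersecting tuples are adjacent will depend on the positions of their common entry. First we construct the tuples. A tuple lies \emph{inside} a set $Z$ if all its entries belong to $Z$.

\begin{lemma}\label{lem:tuples}
For all positive integers $k,T,s$ with $k\geq 2$, there are a nonempty finite set $X$ and a family $\Tt$ of at most $3\,(16s(2T)^k)^4$ ordered $k$-tuples of distinct elements of $X$ such that:
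\begin{itemize}
\item any two different tuples of $\Tt$ have at most one element in common; and
\item for every $Z\subseteq X$ with $|Z|\geq|X|/T$, more than $s|X|$ tuples of $\Tt$ lie inside $Z$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose a prime $p$ with $8s(2T)^k\leq p\leq 16s(2T)^k$, and note that $p\geq 2kT$. Let $X\coloneqq\F_p^3$. The number of affine lines in $X$ is $p^2(p^2+p+1)$, which lies between $p^4$ and $3p^4$. Independently for each line, choose a uniformly random $k$-tuple of distinct points on it, and let $\Tt$ be the family of the chosen tuples. The bound on $|\Tt|$ and the first condition always hold.

Fix $Z\subseteq X$ with $|Z|\geq|X|/T$. If a line has $y$ points in $Z$, then its tuple lies inside $Z$ with probability at least $(\max(y-k,0)/p)^k$, and this is a convex nondecreasing function of $y$. All points lie on equally many lines, so the average of $y$ over the lines is $p|Z|/|X|\geq p/T$. By Jensen's inequality, the expected number of tuples inside $Z$ is at least
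\[p^4\left(\frac{p/T-k}{p}\right)^k\geq\frac{p^4}{(2T)^k}\geq 8sp^3.\]
By~\eqref{eq:chernoff}, the probability that at most $s|X|=sp^3$ tuples lie inside $Z$ is at most $e^{-p^3}$. There are at most $2^{p^3}$ choices of $Z$, so the second condition holds with positive probability.
\end{proof}

\residues*
\begin{proof}
Choose $k\in\{m,\ldots,2m-1\}$ with $k\equiv -r\pmod m$. The product $k(m-1)$ is even: if $m$ is even, then $k$ is even because $r$ is. Since also $k\geq m$, there is an $(m-1)$-regular graph $H$ on the vertex set $[k]$. This is the only place where we use the parity of $r$.

Apply \cref{lem:tuples} with $T\coloneqq m^{kq}$ and $s\coloneqq qt$. As $k<2m$, the resulting family $\Tt$ has at most $C^qt^4$ members, for a constant $C$ depending only on $m$. Let $G$ be the graph with vertex set $\Tt$ in which different tuples $a$ and $b$ are adjacent if and only if
\[a_i=b_j\qquad\text{for some }i\in[k]\text{ and }j\in N_H[i].\]
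This relation is symmetric.

Consider any coloring $\phi\colon\Tt\to[q]$. For $x\in X$, $j\in[k]$, and $c\in[q]$, let $n_c(x,j)$ be the number of tuples of color $c$ whose $j$th entry is $x$.

\begin{claim}\label{cl:formula}
The inner degree of a tuple $a$ of color $c$ equals
\[\sum_{i\in[k]}\ \sum_{j\in N_H[i]}n_c(a_i,j)\ -\ k.\]
\end{claim}
\begin{claimproof}
The double sum counts the triples $(b,i,j)$ with $\phi(b)=c$, $j\in N_H[i]$, and $b_j=a_i$. The entries of $a$ are distinct, so $b=a$ occurs in exactly $k$ triples, namely those with $i=j$. For $b\neq a$ there is at most one pair $(i,j)$ with $a_i=b_j$. Hence such a tuple $b$ of color $c$ occurs in one triple if it is adjacent to $a$, and in none otherwise.
\end{claimproof}

Define the \emph{type} of $x\in X$ as the array of the residues of $n_c(x,j)$ modulo $m$, for $c\in[q]$ and $j\in[k]$. There are $T$ possible types, so there is a set $Z\subseteq X$ with $|Z|\geq|X|/T$ whose elements all have the same type, say $(\nu_c(j))_{c,j}$. Let $a$ be a tuple inside $Z$ and let $c$ be its color. Each $j\in[k]$ belongs to $N_H[i]$ for exactly $m$ indices $i$. So by \cref{cl:formula}, the inner degree of $a$ is congruent to
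\[\sum_{i\in[k]}\ \sum_{j\in N_H[i]}\nu_c(j)-k\ \equiv\ m\sum_{j\in[k]}\nu_c(j)-k\ \equiv\ r\pmod m.\]

Finally, more than $qt|X|$ tuples lie inside $Z$. Therefore more than $t$ of them have the same color and the same first entry. These tuples are pairwise adjacent, because $1\in N_H[1]$. So each of them has inner degree at least $t$ and congruent to $r$ modulo $m$.
\end{proof}

\section{Conclusions}

We have shown that the worst-case number of colors in a zero-or-odd coloring is $\Theta(\log n)$, but we have not determined the leading constant, which lies between $1$ and $2$ by \cref{thm:bounds}. The upper bound spends two colors to halve the number of vertices. We expect that one color per halving is enough on average, so that $z(n)=(1+o(1))\log n$.

\cref{cor:classification} leaves two further questions. First, we know that its lower bound is tight only when all odd degrees are allowed. For inner degrees divisible by $m$, a matching upper bound would follow if every graph had an induced subgraph of linear size with all degrees divisible by $m$. Second, one may consider all eventually periodic sets $D$ containing $0$. By \cref{thm:residues}, the parameter $\chi_D$ is unbounded if $D$ misses infinitely many even numbers, and by Gallai's theorem it is bounded if $D$ misses none. Our methods do not decide the case where $D$ misses finitely many, for instance $D=\{0,4,6,8,\ldots\}$.

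\end{document}
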